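\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kmn}{K_m[n]}
\newtheorem{defini}{Definition}[section]
\newtheorem{prop}[defini]{Proposition}
\newtheorem{lemma}[defini]{Lemma}
\newtheorem{thm}[defini]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[defini]{Example}

\begin{document}
\title{Cyclic cycle systems of the complete multipartite graph: arbitrary cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the existence of a cyclic $\ell$-cycle system of $\Kmn$, the complete multipartite graph with $m$ parts of size $n$, that are valid for all but finitely many triples $(\ell,m,n)$. No relation is assumed between the three parameters. In particular, the hypothesis $2\ell\mid(m-1)n$ of Burgess, Merola and Traetta is removed.
\end{abstract}

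\section{Introduction}

Let $\Kmn$ denote the complete multipartite graph with $m\ge2$ parts of size $n\ge1$. We take $\Z_{mn}$ as its vertex set and the cosets of $m\Z_{mn}$ as its parts. An \emph{$\ell$-cycle system} of $\Kmn$ is a set of cycles of length $\ell$ that partition its edges. The system is \emph{cyclic} if it is invariant under $x\mapsto x+1$. Throughout, we write
\[
v=mn,\qquad M=(m-1)n/2,\qquad g=\gcd(\ell,v).
\]
The graph has degree $2M$ and $vM$ edges. So a system can exist only if $(\ell,m,n)$ is \emph{admissible}, meaning that $3\le\ell\le v$, $M$ is an integer, $\ell\mid vM$, and $\ell$ is even if $m=2$.

Many classes of cyclic systems are known for $n=1$ (see \cite{BDF,Wu,WuFu}) and for $n=2$ (see \cite{JM,JM17}). For general $n$, Hamiltonian systems of even order are treated in \cite{MPP,PP}. Burgess, Merola and Traetta settled the case in which all orbits of cycles can have the full size $v$.

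\begin{thm}[\cite{BMT}]\label{old}
Let $m,\ell\ge3$, $(\ell,m)\ne(3,3)$ and $2\ell\mid(m-1)n$. Then $\Kmn$ has a cyclic $\ell$-cycle system if and only if $m\equiv0,1\pmod4$ or $n\not\equiv2\pmod4$.
\end{thm}

The restriction $(\ell,m)\neq(3,3)$ is missing from the arXiv version of \cite{BMT}, but it is needed; see Proposition~\ref{nec}. We will use the following two known results, in which short orbits do occur.

\begin{thm}[\cite{GJL,WC}]\label{triples}
For $m\ge3$, the graph $\Kmn$ has a cyclic $3$-cycle system if and only if all the following hold:
\begin{enumerate}
\item $(m-1)n\equiv0\pmod6$, or $(m-1)n\equiv2\pmod6$ and $3\mid m$;
\item $m\equiv0,1\pmod4$ if $n\equiv2\pmod4$;
\item $n\equiv1\pmod6$ if $m=3$;
\item $(m,n)\ne(9,1)$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{BDF,JM}]\label{ham}
For odd $m\ge3$, the graph $K_m[1]$ has a cyclic $m$-cycle system if and only if $m$ is neither $15$ nor a composite prime power. The graph $K_m[2]$ has a cyclic $2m$-cycle system if and only if $m\equiv1,2\pmod4$ and $m$ is not a power of an odd prime.
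\end{thm}

We extend Theorem~\ref{old} to all cycle lengths. Call an admissible triple \emph{exceptional} if one of the following holds.
\begin{itemize}
\item[(E1)] $n$ is even and $vM/\ell\not\equiv\lfloor m/2\rfloor\,n/2\pmod2$.
\item[(E2)] $\ell$ is prime and the remainder of $M$ modulo $\ell$ exceeds $(\ell-1)/2$.
\item[(E3)] $\ell$ is composite, $\ell>M$, and $g$ is a power of a prime not dividing $n$.
\item[(E4)] $n=2$, $\ell=2m$, and $m$ is a power of an odd prime.
\item[(E5)] $\ell=m=3$ and $n\not\equiv1\pmod6$.
\end{itemize}
The obstruction (E1) is from \cite{MPP}, following \cite{BR}. For $n=1$, (E3) is from \cite{Bu,BDF}. The obstructions (E4) and (E5) appear in the theorems above. Our main result says that this list is complete up to finitely many triples.

\begin{thm}\label{main}
There is an absolute constant $v_0$ with the following property. Suppose that $mn\ge v_0$, or $m=2$, or $\ell=4$. Then $\Kmn$ has a cyclic $\ell$-cycle system if and only if $(\ell,m,n)$ is admissible and not exceptional.
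\end{thm}

The constant does not depend on $\ell$, $m$ or $n$. For instance, every large $\Kmn$ of odd order with $n\ge3$ has a cyclic Hamiltonian cycle system. Some lower bound on $mn$ is necessary: besides the known sporadic triples $(3,9,1)$ and $(15,15,1)$, there is also $(6,3,4)$ (Example~\ref{sporadic}). We do not determine all the sporadic triples.

Section~\ref{basics} describes the difference method and proves necessity for all orders. Section~\ref{two} gives direct constructions for $m=2$ and for $\ell=4$. In Section~\ref{three} we deduce the other cases from a completion theorem, which is proved in Section~\ref{completion}. That proof uses Montgomery's distributive absorption \cite{Mo}, a method applied to related problems in groups by M\"uyesser and Pokrovskiy \cite{MP}. Section~\ref{end} discusses what remains open.

\section{Basics}\label{basics}

\subsection{Base paths}

From now on $(\ell,m,n)$ is admissible. Put
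\[
G=\Z_v,\qquad N=mG,\qquad k=\ell/g,\qquad w=v/g,\qquad q=M/k.
\]
Then $k\le w$ and $\gcd(k,w)=1$, so $q$ is an integer and $vM/\ell=wq$. If $v$ is even, then $n$ is even and $v/2\in N$.

A \emph{difference} is a pair $\{d,-d\}\subseteq G$ with $2d\ne0$, and we name it by either member. It is \emph{even} if $d\in2G$ and \emph{odd} otherwise. The union of a set $A$ of differences is denoted by $\pm A$. Let $D$ be the set of the $M$ differences outside $N$. A \emph{walk} is a sequence $(x_0,\dots,x_r)$ in $G$, and its \emph{steps} are the elements $x_j-x_{j-1}$.

\begin{defini}
Let $t\mid g$. A \emph{base path of type $t$} is a walk $(x_0,\dots,x_{kt})$ whose steps give $kt$ distinct differences of $D$, such that $x_0,\dots,x_{kt-1}$ are distinct modulo $wt$ and $x_{kt}-x_0$ generates the subgroup $wtG$ of order $g/t$.
\end{defini}

We call base paths \emph{disjoint} if they share no difference. The next result is the standard method of partial differences \cite{Bu,BDF}.

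\begin{prop}\label{base}
There is a cyclic $\ell$-cycle system of $\Kmn$ if and only if there are disjoint base paths using all of $D$, that is, with types summing to $q$.
\end{prop}
\begin{proof}
The translates of a base path of type $t$ by $wtG$ join up to form an $\ell$-cycle $C$. The cycles $C+j$, $0\le j<wt$, cover every edge having one of its differences exactly once. This proves sufficiency.

Conversely, let $C$ be a cycle of a cyclic system and let $S$ be its stabilizer. A nonzero element of $S$ fixes no vertex and no edge, so it rotates $C$. Hence $|S|=g/t$ for some $t\mid g$, and $S=wtG$ is generated by the rotation through $kt$ edges. A translation taking an edge of $C$ to an edge of $C$ must fix $C$. Thus $kt$ consecutive edges of $C$ form a base path. Take one such path for each orbit.
\end{proof}

When $v$ is even, adding up steps and counting odd elements show that
\begin{equation}\label{parity}
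\begin{gathered}
\text{a base path of type $t$ has $wt$ odd differences modulo $2$,}\\
\text{and $D$ has exactly $\lfloor m/2\rfloor\,n/2$ odd differences.}
\end{gathered}
\end{equation}

\subsection{Necessary conditions}

\begin{prop}\label{nec}
No exceptional triple admits a cyclic system.
\end{prop}
\begin{proof}
Suppose that base paths partition $D$. Then \eqref{parity} excludes (E1). If $\ell$ is prime, a base path has either $\ell$ steps or a single step of order $\ell$. There are at most $(\ell-1)/2$ differences of order $\ell$, which excludes (E2).

Let $p$ be the prime in (E3) or (E4). It divides $g$, since $g=1$ would give $\ell\le M$. An element $d$ of order $p$ lies outside $N$, so it is a difference of a base path, of type $t$ say. As $\ell\ne p$, this path has at least two steps, and so $d\notin wtG$. Hence $p\nmid g/t$. In (E3) this gives $kt=\ell>M$, and in (E4) it gives $kt\ge m>M$. Both are impossible.

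Finally let $\ell=m=3$, and represent each difference by its member congruent to $1$ modulo $3$. These representatives sum to $n+3n(n-1)/2$, which is nonzero in $\Z_{3n}$. The steps of a closed base path are congruent modulo $3$, so their representatives sum to $0$. Hence the one-step path $(0,n)$ occurs, and $n=M\equiv1\pmod3$. Its representative is $n$, so $3n(n-1)/2=0$ in $\Z_{3n}$ and $n$ is odd. This excludes (E5).
\end{proof}

\begin{ex}\label{sporadic}
The triple $(6,3,4)$ is admissible and not exceptional, with $D=\{1,2,4,5\}$, $k=1$ and $w=2$. The difference $4$ has order $3$, so, as above, it must lie in a base path of type $3$. The one remaining difference must have order $6$, so it is $2$. But $\pm1\pm4\pm5$ is never $6$ modulo $12$. Thus $K_3[4]$ has no cyclic $6$-cycle system.
\end{ex}

\section{Two parts, and cycles of length four}\label{two}

The next proof translates alternate vertices of a path, as in the blow-up construction of \cite[Section 2.3]{BMT}.

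\begin{prop}\label{bip}
If $(\ell,2,n)$ is admissible and not exceptional, then $K_2[n]$ has a cyclic $\ell$-cycle system.
\end{prop}
\begin{proof}
Here $g$ is even, $v=4kq$, and $D$ consists of all odd differences. Since (E1) fails, $kq\equiv wq\pmod2$. So if $q$ is odd, then $k$ and $w$ are both odd. Put $t=g$ if $k=1$ and $4\mid w$. Otherwise put $t=1$ if $q$ is odd and $t=2$ if $q$ is even. Let $r=kt$ and $W=wt$, and note that $4r\mid v$.

It suffices to find one base path of type $t$ from $0$ to $W$ whose steps are, up to sign and order, $1,3,\dots,2r-1$ modulo $4r$. Indeed, if $t$ is even, add $\theta\in4rG$ to all its vertices of odd index. As $\theta$ varies, we obtain base paths that partition $D$. If $t=1$, follow the path by its translate by $w$, obtaining a walk with $2k$ steps. Add $\theta$ to the vertices of odd index, for one $\theta$ from each pair $\pm\theta\ne0$ in $4rG$, a group of odd order $q$. This gives a base path of type $2$ in which each original step $d$ appears as $d+\theta$ and as $d-\theta$. These paths and the original one partition $D$.

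\textbf{Case 1:} $k=1$ and $4\mid w$. We use alternating sums, as in \cite[Lemma 3.2]{BMT}. If $4\mid\ell$, let $E=\{1,3,\dots,2\ell-1\}$ and $d=\ell+1$. Otherwise let $E=\{1,3,\dots,2\ell-3,2\ell+1\}$ and $d=\ell+3$. Starting at $0$, take the members of $E\setminus\{d\}$ as steps, in increasing order and with signs $+,-,\dots,+$. The vertices are distinct integers in an interval of length less than $v$, and the last is $d$. The step $-d$ closes the path.

In the other cases, put $c=\gcd(4r,W)=t\gcd(4,w)$. It is enough to find a walk in $\Z_{4r}$ from $0$ to $W$, with the required steps, such that each class modulo $c$ contains at most $W/c$ of its first $r$ vertices. By the Chinese remainder theorem, these vertices then lift to elements of $G$ that are distinct modulo $W$.

\textbf{Case 2:} $w$ is odd. Now $c=t$, and each class contains $k\le w$ vertices whatever the signs. If the negated steps sum to $\Sigma$, the walk ends at $r^2-2\Sigma$. So we need $\Sigma\equiv(r^2-W)/2\pmod{2r}$. Every residue other than $2$ is the sum of at most two distinct members of $\{1,3,\dots,2r-1\}$. For $r\ge3$ so is $2\equiv3+(2r-1)$, and for $r=2$ the required residue $2-w$ is odd.

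\textbf{Case 3:} $w$ is even and Case 1 does not apply. Now $k$ is odd, $t=2$ and $c\in\{4,8\}$. In $\Z_{8k}=\Z_8\times\Z_k$ the required steps are $\pm(1,a)$ and $\pm(3,a)$ for $a\in\Z_k$. For the first coordinates consider the sequences
\[
(1,-3)^{k-1}(1,3)\qquad\text{and}\qquad(1,-3)^{k-3}(-1,-3,-3,-3,-1,-1),
\]
where exponents denote repetition. Modulo $8$ their sums are $6-2k$ and $2-2k$, so one of them has sum $W$; for $k=1$ it is the first. In both, the first $2k$ vertices are $2-2k,3-2k,\dots,1$ modulo $8$, in some order. This gives the condition on classes. If $k=3$ and the second sequence is called for, use $(1,3,1,-1,3,-3)$ instead. There $c=4$ and $W/c\ge3$, so the condition still holds.

If $k>1$, then in the chosen sequence one of $1$ and $3$ occurs with both signs. For $0<j<k$, every element of $\Z_k$ is the sum of a $j$-subset. As $k$ is odd, the second coordinates can therefore be assigned so as to have any sum we wish.
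\end{proof}

\begin{ex}
Let $\ell=36$ and $n=30$, so that $k=3$ and $w=q=5$. From the path $(0,1,-2,5)$ and $\theta=12,24$ we get $(0,13,-2,17,6,15,10)$ and $(0,25,-2,29,6,27,10)$. The three paths use each of $1,3,\dots,29$ once.
\end{ex}

\begin{prop}\label{four}
If $(4,m,n)$ is admissible, then $\Kmn$ has a cyclic $4$-cycle system.
\end{prop}
\begin{proof}
If $n$ is even, each edge $\{x,y\}$ lies in exactly one cycle of the form $(x,y,x+v/2,y+v/2)$. If $n$ is odd, then $m\equiv1\pmod8$. The integers between $1$ and $v/2$ not divisible by $m$ then split into an even number of pairs of consecutive integers. Two pairs $\{a,a+1\}$ and $\{b,b+1\}$ give the base path $(0,a+1,1,b+1,0)$.
\end{proof}

\section{At least three parts}\label{three}

In this section and the next we consider a sequence of admissible, non-exceptional triples with $m\ge3$, $\ell\ge5$ and $v\to\infty$. Asymptotic notation refers to this sequence, and all assertions are made for large $v$.

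\subsection{Rich sets of differences}

Let $W\ge v^{1/10}$ be a divisor of $v$. The \emph{point} of $x\in G$ is its residue modulo $W$. A \emph{gap} is a triple $(x,y,L)$ with \emph{ends} $x,y\in G$ and \emph{length} $L\in\{5,\dots,9\}$. A \emph{filling} of it is a walk from $x$ to $y$ with $L$ steps, giving distinct differences, whose inner vertices have distinct points other than those of $x$ and $y$. Differences and points are both called \emph{resources}. A filling \emph{uses} its $L$ differences and its $L-1$ inner points.

A nonempty family of fillings, or of pairs of fillings, is \emph{spread} if each difference is used by a proportion $O(1/v)$ of its members and each point by a proportion $O(1/W)$. Resources described as prescribed are exempt.

\begin{defini}
A set $A$ of differences is \emph{rich} if, for all $W$ and all gaps $(x,y,L)$, there are spread families of the following kinds, with uniform implied constants and with all non-prescribed differences in $A$.
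\begin{itemize}
\item[(R1)] Fillings. If $v$ is even, we require a family with exactly $j$ odd differences for each $j\in\{1,2,3,4\}$ with $j\equiv y-x\pmod2$.
\item[(R2)] For any two prescribed differences $d\neq d'$ of the same parity, both outside $WG$: pairs of fillings with the same differences, except that the first has $d$ and the second has $d'$.
\item[(R3)] For $L=6$ and any two prescribed points $u\ne u'$ other than those of $x$ and $y$: pairs of fillings that differ by an interchange of two consecutive steps, which replaces the point $u$ by $u'$.
\end{itemize}
\end{defini}

A rich set stays rich when $o(v)$ differences are deleted. By (R1), it has $\Omega(v)$ even differences, and also $\Omega(v)$ odd ones if $v$ is even. By (R3) with $W=v$,
\begin{equation}\label{overlap}
\text{for each $z\ne0$ there are $\Omega(v)$ elements $a$ with $a,a+z\in\pm A$.}
\end{equation}

\begin{lemma}\label{rich}
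The differences outside a subgroup $K$ of index at least $3$ form a rich set. In particular, $D$ is rich.
\end{lemma}
\begin{proof}
Put $S=G\setminus K$. Every element of $G$ is a sum of two elements of $S$ in at least $v/3$ ways. If $v$ is even, every odd element is the sum of an even and an odd element of $S$ in at least $v/2-|K|\ge v/6$ ways. We first list sequences of steps, with all non-prescribed steps in $S$.

For (R1), choose all but two steps freely and solve for the other two. If $v$ is even, fix the parities in advance, and let those two steps have opposite parities; this is possible as $1\le j<L$. We get $\Omega(v^{L-1})$ sequences.

For (R2), replace $d'$ by $-d'$ if necessary so that $d+d'\ne2(y-x)$, and choose $\delta$ with $2\delta=d'-d$. Take the pairs
\begin{equation}\label{flip}
(a,c_1,d,\delta-a,c_2,\dots,c_{L-3}),\qquad(-a,c_1,d',a-\delta,c_2,\dots,c_{L-3}),
\end{equation}
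where $\sum c_j=y-x-d-\delta$. Both $\delta$ and this sum are nonzero. There are $\Omega(v^{L-3})$ choices of the parameters $a,c_1,\dots,c_{L-4}$.

For (R3), lift $u,u'$ to $G$ and put $z=u'-u$. Take $(c_1,c_2,a,a+z,c_3,c_4)$, where $c_1+c_2=u-a-x$ and $c_3+c_4=y-u'-a$, and interchange the middle steps. There are $\Omega(v^3)$ choices of $a,c_1,c_3$.

In each case consider the steps, the sums and differences of two steps, and the differences of two vertices. Each is an affine function of the parameters with some coefficient $\pm1$ or $\pm2$, unless it is constant. The only constants, up to sign, are $y-x$, $d$, $d'$, $\delta$, $z$, the sum $\sum c_j$ in \eqref{flip}, and the differences between $u,u'$ and $x,y$. None of these prevents the walk from being a filling. Each nonconstant function takes a given value for a proportion $O(1/v)$ of the choices, and a given value modulo $W$ for a proportion $O(1/W)$. So almost all choices give fillings, and the families are spread.
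\end{proof}

\begin{lemma}\label{sample}
Fix $\alpha>0$ and $v^{O(1)}$ uniformly spread families. Retain each resource independently with probability at least $\alpha$. With probability $1-o(1)$, in every family the members whose non-prescribed resources are all retained form a spread family, with constants depending on $\alpha$.
\end{lemma}
\begin{proof}
A member uses at most $34$ resources, so the expected proportion retained is at least $\alpha^{34}$. One resource affects this proportion by $O(v^{-1/10})$, and these effects sum to at most $34$. By McDiarmid's bounded differences inequality, the proportion is below $\alpha^{34}/2$ with probability $\exp(-\Omega(v^{1/10}))$.
\end{proof}

We can now state the completion theorem, whose proof is in Section~\ref{completion}.

\begin{thm}\label{complete}
Suppose that some disjoint base paths are given, and let $A$ be the set of differences of $D$ that they do not use. Let $t_1,\dots,t_f$ be divisors of $g$ with $k\sum t_i=|A|$, and put $W_i=wt_i$. Assume one of the following.
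\begin{itemize}
\item[(I)] $\ell=o(v)$, $|D\setminus A|=o(v)$, and $t_i=g$ for all $i$.
\item[(II)] $\ell=\Omega(v)$, $A$ is rich, $W_i\ge v^{1/10}$ for all $i$, and $\sum_{i:\,d\notin W_iG}W_i=\Omega(v)$ uniformly for $d\in A$.
\end{itemize}
Then $A$ is partitioned by base paths of types $t_1,\dots,t_f$. Hence $\Kmn$ has a cyclic $\ell$-cycle system.
\end{thm}

\subsection{Short cycles}

Note that if $k=1$ and $\ell\nmid n$, then each of the $\varphi(\ell)/2$ differences of order $\ell$ gives a base path of type $1$.

\begin{prop}\label{short}
If $\ell=o(v)$, then $\Kmn$ has a cyclic $\ell$-cycle system.
\end{prop}
\begin{proof}
Let $e$ be the remainder of $q$ modulo $g$. By Theorem~\ref{complete}(I), it suffices to find disjoint base paths with types summing to $e$, since they use only $ke<\ell$ differences.

If $k\ge2$, we take $e$ paths of type $1$. If $\ell\mid n$, then $k=1$ and $e\in\{0,g/2\}$, and we take one path of type $g/2$ if $e\ne0$. Otherwise $k=1$ and $\ell\nmid n$. Write $e=ap+e'$ with $0\le e'<p$, where $p$ is the least prime factor of $\ell$. Then $e'\le\varphi(\ell)/2$: for prime $\ell$ because (E2) fails, and for composite $\ell$ because $\varphi(\ell)\ge2(p-1)$. We take $e'$ one-step paths, followed by $a$ paths of type $p$.

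A path of type $t<g$ with $r=kt\ge2$ steps is found greedily. Put $x_0=0$ and $x_r=wt$, and choose $x_1,\dots,x_{r-1}$ in turn, with $x_j$ congruent to neither $x_{j-1}$ nor $x_r$ modulo $m$. There are at least $v/3$ choices each time. Only $O(\ell)$ of them repeat a difference or a residue modulo $wt$.
\end{proof}

\subsection{Long cycles}

\begin{lemma}\label{typeone}
If $\ell\nmid n$, $g$ is sufficiently large and $ek\le g^{0.9}$, then there are $e$ disjoint base paths of type $1$.
\end{lemma}
\begin{proof}
For $k=1$ use $\varphi(g)/2\ge g^{0.9}$. Let $k\ge2$, so that $k<w$. We construct the paths one at a time. Start with the walk $(0,1,\dots,k-2,x,w)$, where $x\in\{k-1,k\}$ and $x\not\equiv w\pmod m$. Its steps are outside $N$, and its first $k$ vertices are distinct modulo $w$.

Move each inner vertex in turn within its coset of $wG$. The $g$ elements of this coset are spread equally over some classes modulo $m$. At most two of these classes contain a neighbour of the vertex, and its present class does not. So at least $g/3$ positions keep both incident steps outside $N$. All but $O(ek)$ of them make the two differences distinct from each other and from all other differences in use.
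\end{proof}

\begin{prop}\label{long}
If $\ell=\Omega(v)$, then $\Kmn$ has a cyclic $\ell$-cycle system.
\end{prop}
\begin{proof}
By Theorem~\ref{ham} we may assume that $\ell<v$ or $n\ge3$. In each case below we apply Theorem~\ref{complete}(II).

\textbf{Case 1:} $\ell\mid n$. Then $g\mid2q$. Take $A=D$, with all types equal to $g$ if $g$ is odd and to $g/2$ if $g$ is even. We have $W_iG\subseteq N$, so the hypotheses hold. From now on $\ell\nmid n$.

\textbf{Case 2:} $\ell=g$ is prime. Then $n\mid w$ and $w=O(1)$. We have excluded $w=1$, and $w=2$ gives $M=\ell-1$, which is (E2). So $w\ge3$. Since (E2) fails, we can remove one-step paths with differences in $wG$ until the number of remaining differences is divisible by $\ell$. The remaining set is rich by Lemma~\ref{rich} with $K=wG$, as $|N|=O(1)$. Take all types equal to $g$.

In the remaining cases put $g_0=\gcd(g,n)$, so that $g/g_0$ divides $m$. We have
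\begin{equation}\label{qbound}
q=\frac{gM}{\ell}\ge\frac g2-\frac g{2m}\ge\max\Big\{\frac g3,\frac{g-g_0}2\Big\}.
\end{equation}
Equality in the first inequality forces $\ell=v$ and $g_0=n$, so it is strict if $g_0\le2$. Also $g$ and $g_0$ have the same parity, and $q<g$ means $\ell>M$. Since (E3) fails, one of the following holds:
\begin{itemize}
\item[(a)] $q\ge g/g_0$;
\item[(b)] $g/2<q<g$, and $g$ is odd with at least two distinct prime factors.
\end{itemize}

\textbf{Case 3:} all prime factors of $g$ are at most $v^{0.7}$. We first choose some types that ensure the last condition of (II).

In (a), let $s$ be the least divisor of $g_0$ with $g/s\le q$. As $q\ge g/3$, either $s\le4$ or $s$ is prime. Take the type $g/s$ exactly $\lfloor qs/g\rfloor$ times. The corresponding $W_i$ satisfy $W_iG\subseteq N$, and they sum to at least $wq/2\ge v/6$.

In (b), choose coprime divisors $s_1,s_2$ of $g$, each a prime or $9$ or $25$, with $\{s_1,s_2\}\ne\{3,5\}$ unless $g=15$. Take the type $g/s_j$ exactly $\max\{1,\lfloor s_j/7\rfloor\}$ times, for $j=1,2$. These types sum to at most $10g/21<q$, or to $8\le q$ if $g=15$. For each $j$ the corresponding $W_i$ sum to at least $v/14$. Moreover, the subgroups of orders $s_1$ and $s_2$ have no difference in common.

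All these types have $W_i\ge v^{0.3}$. Let $t_0$ be the least divisor of $g$ with $wt_0\ge v^{0.1}$. Add copies of the type $t_0$ until the types sum to $q-e$ with $0\le e<t_0$. If $e>0$, the minimality of $t_0$ gives $g>v^{0.9}$ and $ek<wt_0<v^{0.8}$. Lemma~\ref{typeone} then gives $e$ paths of type $1$, and the set they leave is rich.

\textbf{Case 4:} $g$ has a prime factor $p>v^{0.7}$, and $\ell\ne p$. Put $g'=g/p$ and $v'=v/p=wg'<v^{0.3}$. Then $2\le kg'\le v'$. Also $v'\ge3$, as otherwise $\ell=v$ and $n=2$.

If $p\mid n$, then $p\mid q$ because $k<p$. If $p\nmid n$ and $g'\le2$, then (a) holds with $g_0=g'$. So $q\ge p$ whenever $g'\le2$. If $g'\ge3$, then \eqref{qbound} gives $q\ge9p/8$ unless $g'=m=3$. In that event $p\mid n$, so either $q\ge2p$, or $q=p$ and $\ell=v=3p$. The last possibility is settled directly: the steps $p,p+3,p+6$ form a base path of type $3$, and every other difference generates $G$. We may therefore assume that $q\ge9p/8$ if $g'\ge3$.

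Let $e$ be the least nonnegative integer congruent to $q$ modulo $p$, subject to $e\ge(g')^2$ if $g'\ge3$. Since $(g')^2=o(p)$, we have $e\le q-p$ and $e\le(1+o(1))p$. Thus $ke\le(\frac12+o(1))M$. Write $e=ag'+e'$ with $0\le e'<g'$. Lemma~\ref{typeone} gives $e'$ paths of type $1$, using $O(v')$ differences. We now construct $a$ paths of type $g'$.

Let $\Gamma$ be the graph $K_m[n/p]$ if $p\mid n$, and $K_{v'}$ otherwise, on the vertex set $\Z_{v'}$. For a neighbour $c$ of $0$ in $\Gamma$, the \emph{class} of $\pm c$ consists of the differences of $D$ congruent to $\pm c$ modulo $v'$. At most one lift of $c$ lies in $N$, so this class has $|\{c,-c\}|\,p/2+O(1)$ members. Together the classes have at least $(\frac23-o(1))M$ members.

The graph $\Gamma$ is complete multipartite with at least three equal parts. So it is transitive on directed edges and has a cycle of length $kg'$, where a cycle of length $2$ means an edge traversed twice. The subgroup $wpG$ of order $g'$ contains fewer than $g'$ differences of $D$, and none if $g'\le2$. For each such difference $d$ not yet used, take a directed $kg'$-cycle of $\Gamma$ whose first step is $d$ modulo $v'$. Complete these to a list of $a$ directed $kg'$-cycles by independent uniform choices.

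The expected number of steps belonging to any class is at most $\frac34+o(1)$ times its size. One cycle has at most $v'$ steps, and $p/v'>v^{0.4}$. By Chernoff's bound, we may assume that the number of steps in each class is at most $\frac45$ of its size. By Lemma~\ref{sample}, applied to differences retained with probability $\frac1{10}$, there is also a rich set $R\subseteq D$ containing at most $\frac18$ of each class.

Lift the steps of the cycles to $G$, beginning with the prescribed first steps $d$. Give every other step an unused difference of its class outside $R$; there are always $\Omega(p)$ choices. Choose the last step of each cycle so that the sum of its steps is nonzero. This sum then generates $v'G$, which has order $p$, so we obtain base paths of type $g'$.

The remaining set $A$ contains all but $o(v)$ members of $R$, so it is rich. It has no difference in $wpG$. We finish by taking the type $p$ exactly $(q-e)/p$ times.
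\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Proposition~\ref{nec}. Propositions~\ref{bip} and~\ref{four} settle $m=2$ and $\ell=4$, and Theorem~\ref{triples} settles $\ell=3$ for $v>9$. If infinitely many other admissible, non-exceptional triples had no cyclic system, some sequence of them would satisfy $\ell=o(v)$ or $\ell=\Omega(v)$. This contradicts Proposition~\ref{short} or Proposition~\ref{long}.
\end{proof}

\section{The proof of Theorem \ref{complete}}\label{completion}

We build the base paths $P_1,\dots,P_f$ simultaneously. The path $P_i$ will run from $0$ to $W_i$ in $r_i=kt_i$ steps, and it has its own copy $V_i$ of $\Z_{W_i}$ as its set of points. Our task is to use every difference of $A$ once and every point at most once.

We first reserve a random set $Z$ of resources, together with gaps that can absorb whatever is left of $Z$ at the end. We then build most of the paths from a hypergraph matching, and close the remaining gaps with resources from $Z$. The positive constants $\alpha$, $\beta$ and $1/T$, with $T$ an integer, are chosen in this order, each sufficiently small. Implied constants in error terms involving $\alpha$ or $\beta$ do not depend on these choices.

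\subsection{Preliminary lemmas}

\begin{lemma}[{\cite[Lemma 10.7]{Mo}}]\label{template}
For every large $h$ there is a bipartite graph of maximum degree at most $100$, with classes $X$ and $Y\cup Y'$, where $|X|=3h$ and $Y,Y'$ are disjoint of size $2h$, such that $X$ has a perfect matching to $Y\cup Y''$ for every $h$-subset $Y''$ of $Y'$.
\end{lemma}

In a hypergraph with nonnegative edge weights $\omega$, the \emph{load} of a vertex, or of a pair of vertices, is the total weight of the edges containing it.

\begin{lemma}\label{matching}
Consider a weighted hypergraph with $v^{O(1)}$ edges, possibly repeated, of sizes between $2$ and a constant. Suppose that vertices have load at most $1$ and pairs have load at most $v^{-1/20}$. Given disjoint sets of edges $E_j$ with $\omega(E_j)\ge v^{1/20}$, there is a matching with $(1+o(1))\omega(E_j)$ edges in every $E_j$.
\end{lemma}
\begin{proof}
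We use the following case of a theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}. Let a hypergraph of fixed uniformity have $\Delta^{O(1)}$ edges, degrees at most $\Delta$ and codegrees at most $\Delta^{1/2}$, where $\Delta\to\infty$. Given $\Delta^{O(1)}$ edge sets $E$, each of size at least $\Delta^{3/2}$, some matching has $(1+o(1))|E|/\Delta$ edges in each of them.

Make our hypergraph uniform and simple by adding private vertices to the edges. Keep each edge $e$ independently with probability $v^{1/20}\omega(e)\le1$. By Chernoff's bound, we may assume that degrees are at most some $\Delta=(1+o(1))v^{1/20}$, that codegrees are at most $\log^2v$, and that $(1+o(1))v^{1/20}\omega(E_j)$ edges of each $E_j$ survive. The quoted theorem now applies.
\end{proof}

\subsection{The absorbing gaps}

In case (I), write $\ell$ as a sum of $c$ integers between $5$ and $9$. Let $\sigma=m$ if $\ell\le n$, and $\sigma=1$ otherwise. Cut each $P_i$ into $c$ gaps of these lengths, with successive ends $0,\sigma,\dots,(c-1)\sigma,0$. To \emph{take a gap} will mean to select one of these that has not been selected before.

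In case (II), note that $\sum W_i=|A|v/\ell=\Theta(v)$. The path $P_i$ will be assembled from walks called \emph{pieces}, the first of which is initially the single vertex $0$. Since $v$ has $v^{o(1)}$ divisors, the union of the subgroups $W_iG$ has at most $v^{0.9+o(1)}$ elements. Assign each $d\in A$ in this union to a path $P_i$ with $d\notin W_iG$. The last condition of (II) allows us to do so greedily, with at most $W_iv^{-1/20}$ differences assigned to $P_i$. Use each of them in a one-step piece on two new points. Every remaining difference is then nonzero modulo every $W_i$. To \emph{take a gap} in $P_i$ will mean to extend the first piece by a gap of length $6$ ending at a new point.

In both cases, the points of the ends of gaps count as used. Call the differences \emph{counted} resources, and in case (II) call the points counted too. The counted resources fall into \emph{kinds}: the even differences, the odd differences if $v$ is even, and in case (II) the points of each $V_i$.

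Put each unused counted resource into $Z$ independently with probability $\alpha$. By Chernoff's bound and Lemma~\ref{sample}, we can fix $Z$ so that it contains a proportion $(1+o(1))\alpha$ of each kind, and so that
\begin{equation}\label{reserve}
\begin{gathered}
\text{for every $i$ and every gap, there are spread families as in (R1)}\\
\text{and (R2) whose non-prescribed counted resources lie in $Z$.}
\end{gathered}
\end{equation}
The constants in \eqref{reserve} depend on $\alpha$ but not on $\beta$.

In case (I), set aside $F_0=\lfloor\beta v\rfloor$ gaps, let $b$ be their total length, and put $b^*=\lfloor5F_0/2\rfloor$. In case (II), put $b_i=\lfloor\beta W_i\rfloor$, $b=\sum b_i$ and $b^*=\lfloor b/2\rfloor$. If $v$ is odd, put $b^*=0$ instead. A \emph{quota} is a subset of $Z$ consisting of $b$ differences, exactly $b^*$ of them odd, and in case (II) of $b_i$ points from each $V_i$.

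A set of gaps \emph{exhausts} a set of resources if the gaps have fillings that use only resources from this set, use none twice, and use all the counted ones.

\begin{lemma}\label{absorb}
We can take $O(\alpha v)$ \emph{absorbing} gaps and a set $Q\supseteq Z$ of unused resources such that these gaps exhaust $Q\setminus Z'$ for every quota $Z'$. The set $Q$ has $O(\alpha v)$ differences. In case (I), $|Q\cap V_i|=O(\ell)$. In case (II), both $|Q\cap V_i|$ and the number of absorbing gaps in $P_i$ are $O(\alpha W_i)$.
\end{lemma}
\begin{proof}
A \emph{selector} for distinct resources $z_1,\dots,z_s$ of one kind consists of $O(1)$ gaps and a set $C$ of $O(1)$ other resources, such that the gaps exhaust $C\cup\{z_j\}$ for each $j$. We construct selectors for $s\le100$, always choosing resources outside $Z$ that have not been chosen before. Only $O(\alpha v)$ differences and $O(\alpha W_i)$ points of $V_i$ will ever be forbidden, so richness makes these choices possible. In case (II), all gaps of a selector lie in one path, which we may choose freely if the $z_j$ are differences.

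For two points, (R3) gives a selector. For two differences in case (I), so does (R2), with the inner points of both fillings placed in $C$. In case (II), we again start with (R2). We pair the points used only by the first filling with those used only by the second, and add a selector for each pair. Whichever filling is chosen, these selectors use the points that it omits.

For general $s$, take a gap. By (R1), choose $s$ fillings of it that share no resource and have the same number of odd differences. List the counted resources of the $j$th filling as $y_{j,1},y_{j,2},\dots$, so that the kind of $y_{j,a}$ depends only on $a$, and $y_{j,1}$ has the kind of $z_j$. Add selectors for the pairs
\[
(y_{j,1},z_j)\quad(j\ge1),\qquad(y_{j,a},y_{1,a})\quad(j,a\ge2).
\]
To select $z_j$, use the $j$th filling, let the pairs with index $j$ select their second member, and let all other pairs select their first. This uses $z_j$ and each of the resources $y_{j',a}$ exactly once.

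Now consider a kind with $\zeta$ resources in $Z$, of which a quota contains $\eta$. As $\beta$ is small, $\eta\le\zeta/2$. Apply Lemma~\ref{template} with $h=\zeta-\eta$. Identify $\zeta$ vertices of $Y'$ with these resources and delete the rest of $Y'$. Identify $Y$ with $2h$ new resources of the same kind. For each vertex of $X$, build a selector for its neighbourhood. After a quota is removed, the perfect matching in Lemma~\ref{template} tells each selector what to select.

Do this for every kind, and let $Q$ consist of $Z$, the sets $Y$ and the sets $C$. In case (II), distribute the selectors for differences among the paths so that $P_i$ receives $O(\alpha W_i)$ of them. In case (I), each gap contributes $O(1)$ points to $Q$. The stated bounds follow.
\end{proof}

Let $B$ be the set of unused differences of $A$ outside $Q$, so $|A\setminus B|=O(\alpha v)$.

\begin{lemma}\label{almost}
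The paths $P_i$ can be constructed, without repeating a resource, apart from the absorbing gaps and $F$ further \emph{open} gaps, so that the following hold.
\begin{enumerate}
\item Each $P_i$ has length $r_i$, counting gaps by their lengths.
\item The number $J$ of unused differences of $B$ is at most $F/100$.
\item If $v$ is even, then $2.4F\le b^*\le2.6F$.
\item No resource of $Q$ is used, except that in case (II) some points of $Z$ are ends of open gaps. In that case, these points and the inner vertices of open gaps number $b_i$ in each $P_i$.
\end{enumerate}
\end{lemma}

The absorbing gaps have total length $|Q\cap A|-b$, and $\sum r_i=|A|$. So properties 1 and 4 imply that
\begin{equation}\label{length}
\text{the open gaps have total length $b+J$.}
\end{equation}
We prove the lemma in the next two subsections. In both, nearly uniform loads are made exactly uniform by small local changes of weight, a device familiar from fractional decompositions \cite{BKLMO}.

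\subsection{The proof of Lemma \ref{almost} in case (I)}

Call a gap \emph{ordinary} if it is neither absorbing nor set aside. There are $\Theta(v)$ ordinary gaps, and their total length is $|B|$. A \emph{route} for an ordinary gap $(x,y,L)$ is any sequence of $L$ steps from $\pm B$ with sum $y-x$. There are $\Theta(v^{L-1})$ routes, and we give them equal weights summing to $1$. For $d\in B$, let $\lambda(d)$ be the total weight of routes using $d$, over all ordinary gaps and with multiplicity. The mean of $\lambda$ is $1$.

We claim that $\lambda(d)=1+O(\alpha)$. First allow all steps from $G\setminus N$, and count the sequences with a given step in a given position. If $\sigma=m$, then $x\equiv y\pmod m$. The count is then $n^{L-2}$ times the number of walks of length $L-1$ between two distinct vertices of $K_m$, whatever the given step. If $\sigma=1$, then $m>v/\ell\to\infty$, and the count is $(1-o(1))v^{L-2}$. In both cases it is $\Theta(v^{L-2})$, and restricting the other steps to $\pm B$ loses $O(\alpha v^{L-2})$ sequences. This proves the claim.

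If $v$ is even, we next adjust the total load of the odd differences. For each gap there is $j\in\{1,2\}$ such that $\Theta(v^{L-1})$ routes have exactly $j$ odd steps, and $\Theta(v^{L-1})$ have exactly $j+2$; see the proof of Lemma~\ref{rich}. In every gap, move a suitable weight $O(\alpha)$ uniformly from one of these sets to the other. Then $\lambda$ has mean $1$ on each kind, and still $\lambda=1+O(\alpha)$.

Let $B'$ be the set of differences of one kind in $B$. For each pair $\{d,d'\}\subseteq B'$ and each ordinary gap, there are $\Theta(v^{L-3})$ pairs of routes of the form \eqref{flip}. Move the total signed weight $(\lambda(d)-\lambda(d'))/|B'|$ from the first routes to the second, dividing it equally among the gaps and then among their pairs. Perform all these moves simultaneously. Each gap keeps weight $1$, and the load of $d$ becomes
\[
\lambda(d)-\sum_{d'\in B'}\frac{\lambda(d)-\lambda(d')}{|B'|}=1.
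\]
Either route in \eqref{flip} determines $\delta$, and hence both $d$ and $d'$. So each route takes part in $O(1)$ moves, each of size $O(\alpha v^{1-L})$. All weights therefore remain positive and of order $v^{1-L}$.

Discard the routes that are not fillings, or that pass through a point of $Q$ or the end of a gap of the same path. Each gap loses weight $O(\ell/v)=o(1)$. Regard each remaining route as an edge consisting of its gap and its resources. Gaps and differences have load at most $1$, and points have load $O(\ell/v)$.

Within one gap, the routes using a given resource have weight $O(1/v)$, and those using two given resources have weight $O(1/v^2)$. The only exception to the latter is a difference $d$ together with a point differing by $\pm d$ from an end of the gap. For two given resources this happens in $O(1)$ gaps. Hence all pairs have load $O(1/v)$.

By Lemma~\ref{matching}, all but $o(v)$ ordinary gaps can be filled without repeating a resource. The others, together with those set aside, are the open gaps. Then $F=F_0+o(v)$ and $J=o(v)$, as required. \qed

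\subsection{The proof of Lemma \ref{almost} in case (II)}

Let $U_i$ be the set of unused points of $V_i$ outside $Q$, and put
\[
\rho_i=r_i-(W_i-|U_i|).
\]
Then $|U_i|=(1-O(\alpha))W_i$, $\rho_i=(1-O(\alpha))r_i$ and $\rho_i\le|U_i|$. With the absorbing gaps filled, the present pieces would have $|A|-\sum\rho_i-b$ vertices and $|A|-|B|-b$ steps. A piece has more vertices than steps, so $\sum\rho_i\le|B|$.

Fix $i$. An \emph{arc} from $u$ to $u+a$ is a pair $(u,a)$ with $a\in\pm B$ and $u,u+a\in U_i$. Give each $a\in\pm B$ the weight $\rho_i/(2|B|)$, shared equally among its $(1-O(\alpha))W_i$ arcs. Every arc has weight $\Theta(1/v)$. By symmetry, the weight $\lambda(u)$ leaving $u$ equals the weight entering $u$. As $(1-O(\alpha))2|B|$ arcs leave each point, $\lambda(u)$ is within $O(\alpha)$ of its mean $\rho_i/|U_i|$.

For each pair $\{u,u'\}\subseteq U_i$, fix $z\in G$ congruent to $u'-u$ modulo $W_i$. By \eqref{overlap}, there are $\Omega(v)$ elements $a$ with $a,a+z\in\pm B$ and $u-a,u'+a\in U_i$. Divide the signed amount $(\lambda(u)-\lambda(u'))/|U_i|$ equally among these $a$. Subtract each share from the arcs $(u-a,a)$ and $(u,a+z)$, and add it to the arcs $(u-a,a+z)$ and $(u',a)$.

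These moves divert weight from $u$ to $u'$ and preserve the total weight of each step. After all of them, the weights entering and leaving every point equal $\rho_i/|U_i|$. Each arc takes part in $O(W_i)$ moves of size $O(\alpha/(W_iv))$, so its weight remains positive and of order $1/v$.

Now take a random walk with $T$ vertices, starting at a uniform point of $U_i$ and following arcs with probability proportional to their weights. Each vertex is uniform on $U_i$, and each step is uniform on $\pm B$. Give every walk $\rho_i/T$ times its probability as its weight, and do this for every $i$. Counting with multiplicity, a point of $U_i$ has load $\rho_i/|U_i|\le1$, and a difference has load at most $\sum\rho_i/|B|\le1$.

Given the past, the next step has a specified difference with probability $O(1/v)$ and reaches a specified point with probability $O(1/W_i)$. So the walks that repeat a resource carry a proportion $o(1)$ of the weight for each $i$, and we discard them. The same bounds show that every pair of resources has load $O(v^{-1/10})$. The one situation they do not cover is a step together with the point it reaches. There the pair determines the arc in at most two ways, and the contribution is $O(1/v)$.

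Apply Lemma~\ref{matching}, with each walk regarded as the set of its $T$ points and $T-1$ differences. We obtain $(1+o(1))\rho_i/T$ walks in each $U_i$, with no resource repeated. Delete $o(W_i)$ of them if necessary, and add $o(W_i)$ single points of $U_i$, so that exactly $\rho_i$ points of $U_i$ are used. Lift these walks and points to $G$ as new pieces. The total number $c_i$ of pieces of $P_i$ now satisfies $c_i\le2W_i/T\le b_i/1000$.

Put $F_i=\lfloor(b_i+c_i)/5\rfloor$, and add $F_i-c_i$ points of $Z\cap V_i$ as one-vertex pieces. Order the pieces, beginning with the first piece. Join each to the next, and the last to the vertex $W_i$, by $F_i$ open gaps of total length $b_i+c_i$. These gaps have $b_i+c_i-F_i$ inner vertices, which gives property 4.

Once its gaps are filled, $P_i$ will have $(W_i-|U_i|)+\rho_i=r_i$ vertices before its last one, which gives property 1. By \eqref{length}, $J=\sum c_i\le b/1000$. Finally, $F=\sum F_i$ lies between $(1-o(1))b/5$ and $1.001\,b/5$. Properties 2 and 3 follow. \qed

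\subsection{Closing the gaps}

We fill the open gaps one by one using \eqref{reserve}. The first $J$ of them each receive one unused difference of $B$, by taking the first member of a pair in (R2). The others are filled by (R1). All other counted resources in these fillings come from $Z$.

At each stage we must avoid $O(\beta v)$ differences of $Z$. We must also avoid at most $\beta W_i$ points of $Z\cap V_i$ in case (II), and $O(\ell)$ points of $V_i$, including those of $Q$, in case (I). As $\beta$ is small in terms of $\alpha$, the spread families always contain a suitable member.

By \eqref{length}, exactly $b$ differences of $Z$ are used. If $v$ is even, we must arrange that exactly $b^*$ of them are odd. Since (E1) fails, \eqref{parity} shows that the number of odd differences in $A$ is congruent to $\sum W_i$ modulo $2$. The same is true of the number of odd steps in any family of walks from $0$ to $W_1,\dots,W_f$. The absorbing gaps have fillings that use all but $b^*$ of the odd differences of $Q$. Hence, however the open gaps are filled, the number of their odd differences from $Z$ is congruent to $b^*$ modulo $2$.

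After the first $J$ gaps, the number of odd differences still required lies between $b^*-8J$ and $b^*$. By Lemma~\ref{almost}, it lies between $2(F-J)$ and $3(F-J)$. In each remaining gap, (R1) lets us choose between $1$ and $3$ odd differences, or between $2$ and $4$. So every total in this range with the correct parity can be attained.

The resources taken from $Z$ now form a quota. By Lemma~\ref{absorb}, the absorbing gaps can be filled using exactly the remaining differences and no point twice. The resulting walks $P_i$ are base paths of types $t_i$ that partition $A$. This proves Theorem~\ref{complete}. \qed

\section{Concluding remarks}\label{end}

By Theorem~\ref{main}, only finitely many admissible, non-exceptional triples have no cyclic system. They include $(3,9,1)$, $(15,15,1)$ and $(6,3,4)$. By Theorems~\ref{old}, \ref{triples} and~\ref{main}, any other such triple has $m\ge3$, $\ell\ge5$ and $2\ell\nmid(m-1)n$. We have not computed $v_0$, and the value given by our proof would be far too large for a computer search. Determining the full list of sporadic triples remains open.

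\end{document}
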